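\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}{\mbox{\upshape lk}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Transversals with small components\\ via blown-up paths and combinatorial topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p(d,2)$ be the least class size which guarantees that a vertex-partitioned graph of maximum degree $d$ has a transversal whose components have at most two vertices. Haxell, Szab\'o and Tardos proved that $d \leq p(d,2) \leq \lfloor 3d/2 \rfloor$ and that $p(2,2)=2$, leaving open whether classes of size $d$ always suffice. We show that they fail to suffice for every $d \geq 3$, and we find the first two unknown values, $p(3,2)=4$ and $p(4,2)=5$. We also show that neither of the known bounds is asymptotically correct, by proving $(17d-3)/16 \leq p(d,2) \leq \lceil 1.47d \rceil$. The lower bounds are explicit constructions. The upper bounds come from deletions and links in a simplicial complex associated to the graph, and they also sharpen a bound on the projective dimension of its Stanley-Reisner ring.
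\end{abstract}

\section{Introduction}

Suppose the vertices of a finite simple graph $G$ are partitioned into classes. A \emph{transversal} is a set containing exactly one vertex of each class. We let $p(d,r)$ denote the least integer $p$ with the following property: if $G$ has maximum degree at most $d$ and every class has at least $p$ vertices, then some transversal induces a subgraph whose components have at most $r$ vertices each. For $r=1$ we are asking for an independent transversal, and here the answer is known. Haxell \cite{H} proved that $p(d,1) \leq 2d$, and Szab\'o and Tardos \cite{ST} showed that equality holds for all $d$.

The problem for larger $r$ was introduced by Haxell, Szab\'o and Tardos in \cite{HST}, where it is shown that
\begin{equation}\label{known}
d \leq p(d,r) \leq d + \lfloor d/r \rfloor
\end{equation}
and that $p(2,2)=2$. A topological proof of the upper bound appears in \cite{ST}. Thus the upper bound is the truth for $r=1$, while the lower bound is the truth for $d=r=2$. Both papers leave the gap open, and in particular they leave open whether $p(d,2)=d$ for all $d$. To our knowledge no instance of $p(d,r)>d$ with $r \geq 2$ has been found since, and neither of the constants $1$ and $3/2$ in the case $r=2$ has been improved.

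Our aim is to decide whether $p(d,2)=d$. We will see that this fails as soon as $d \geq 3$, and that for large $d$ both bounds in (\ref{known}) miss $p(d,2)$ by a constant factor. We do not determine the asymptotic value of $p(d,2)/d$.

Topology comes in through the complex $\K(G)$ of vertex sets which induce components of order at most two. When an edge is deleted from $G$ this complex gains new faces. These can be attached in groups, and we are free to choose the order of the groups. A good order makes the relevant links more highly connected than a count of vertices would suggest.

We now describe the contents of the paper. Section 2 collects the tools that we need. In Section 3 we construct graphs in which every transversal contains a path on three vertices, and obtain the following.

\begin{theorem}(Theorem \ref{lower} and Proposition \ref{cubic})
For every $d \geq 3$ we have $p(d,2)>d$. For $d \geq 4$ we have $p(d,2) \geq d + \lfloor (d+12)/16 \rfloor$.
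\end{theorem}

In Section 4 we study the effect on $\K(G)$ of deleting an edge. As a first application we show that our constructions are optimal in the two smallest cases.

\begin{theorem}(Theorem \ref{exact})
We have $p(3,2)=4$ and $p(4,2)=5$.
\end{theorem}

In Section 5 we turn to arbitrary degree and improve the upper bound of \cite{HST} and \cite{ST}.

\begin{theorem}(Theorem \ref{conn} and Corollary \ref{upper})
If $G$ has $n$ vertices and maximum degree at most $d$, where $d \geq 1$, then $\tilde H_i(\K(G);k)=0$ for every field $k$ and every $i < \frac{n}{1.47d}-1$. Consequently $p(d,2) \leq \lceil 1.47d \rceil$.
\end{theorem}

\noindent
The same estimate bounds the projective dimension of the Stanley-Reisner ring of $\K(G)$. Section 6 discusses what remains open.

\section{Background}

In this section we fix notation and recall how homology produces transversals. We write $N(v)$ for the set of neighbors of a vertex $v$, so that $v \notin N(v)$. The graphs $G-e$ and $G-S$ are obtained by deleting an edge $e$ and a set of vertices $S$, respectively. To \emph{join} two disjoint sets of vertices means to add all edges between them.

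\subsection{Deletions and links}

All simplicial complexes are finite and contain the empty face, and homology is reduced with coefficients in a field $k$. We measure connectivity by
\[ \eta(\Delta) := \min\{\, i+1 : \tilde H_i(\Delta;k) \neq 0 \,\}, \]
where the minimum of the empty set is $\infty$. Thus $\eta(\{\emptyset\})=0$, and $\eta(\Delta)=\infty$ if $\Delta$ is a cone. By the K\"unneth formula $\eta$ is additive under the simplicial join of complexes.

For a nonempty face $\sigma$ of $\Delta$ we set
\[ \Delta \setminus \sigma := \{F \in \Delta : \sigma \not\subseteq F\}, \qquad
\lk_\Delta(\sigma) := \{F \in \Delta : F \cap \sigma = \emptyset,\ F \cup \sigma \in \Delta\}. \]
The following is standard.

\begin{lemma}\label{les}
For every nonempty face $\sigma$ of $\Delta$ we have
\begin{itemize}
\item[(a)] $\eta(\Delta) \geq \min\{\eta(\Delta \setminus \sigma),\ \eta(\lk_\Delta(\sigma)) + |\sigma|\}$,
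\item[(b)] $\eta(\Delta \setminus \sigma) \geq \min\{\eta(\Delta),\ \eta(\lk_\Delta(\sigma)) + |\sigma| - 1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The relative chain complex of the pair $(\Delta, \Delta \setminus \sigma)$ has as a basis the faces containing $\sigma$. Hence $H_i(\Delta, \Delta \setminus \sigma) \cong \tilde H_{i-|\sigma|}(\lk_\Delta(\sigma))$, and both claims follow from the long exact sequence of the pair.
\end{proof}

\subsection{The component complex and transversals}

A \emph{connected triple} of $G$ is a set of three vertices inducing a connected subgraph. A set induces components of order at most two exactly when it contains no connected triple.

\begin{definition}
The \emph{component complex} $\K(G)$ consists of the subsets of $V(G)$ that contain no connected triple. We write $\eta(G)$ for $\eta(\K(G))$.
\end{definition}

This is the complex $\K_2(G)$ of \cite{ST}. Its induced subcomplex on a set $W$ is $\K(G[W])$. Note that $\eta(G)=0$ if $G$ has no vertices, that $\eta(G)=\infty$ if $G$ has an isolated vertex, and that $\eta(G)$ is additive over the components of $G$.

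We will use the topological version of Hall's theorem. It originates with Aharoni and Haxell \cite{AH}, and the homological form is due to Meshulam \cite{M1}.

\begin{theorem}[Aharoni, Haxell, Meshulam]\label{hall}
Let $\Delta$ be a simplicial complex whose vertex set is partitioned into classes $V_1, \dots, V_m$, and let $k=\mathbb{Q}$. If $\eta\big(\Delta[\bigcup_{i \in I} V_i]\big) \geq |I|$ for every nonempty $I \subseteq \{1,\dots,m\}$, then some transversal is a face of $\Delta$.
\end{theorem}

Taking $\Delta = \K(G)$ gives the following.

\begin{corollary}\label{transfer}
If $\eta(G) \geq |V(G)|/q$ over $\mathbb{Q}$ for all graphs $G$ of maximum degree at most $d$, then $p(d,2) \leq \lceil q \rceil$.
\end{corollary}

\section{Chains of blown-up paths}

In this section we prove the lower bounds. The standard graphs without independent transversals pass a forced choice from one complete bipartite graph to the next; see \cite{ST}, and the general method of Haxell and Wdowinski in \cite{HW2}. We pass it along blown-up paths instead. The advantage is that the forced vertices have degree less than $d$, so that they can be given further neighbors. (Leftover degree is exploited in a similar spirit by Bohman and Holzman \cite{BH}.)

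\begin{definition}
For $1 \leq \ell < d$, a \emph{blown-up path of width $\ell$} consists of disjoint sets $C,A,B,C'$ with $|C|=|C'|=\ell$ and $|A|=|B|=d-\ell$, where $C$ is joined to $A$, $A$ is joined to $B$, and $B$ is joined to $C'$.
\end{definition}

The vertices of $A \cup B$ have degree $d$, and those of $C \cup C'$ have degree $d-\ell$.

\begin{lemma}\label{pass}
If a set $T$ contains no connected triple and meets $C \cup C'$, then $T$ misses $A$ or $T$ misses $B$.
\end{lemma}

\begin{proof}
Any $a \in A$, $b \in B$ and $c \in C \cup C'$ form a connected triple.
\end{proof}

\begin{theorem}\label{lower}
If $t \geq 0$ is an integer and $d \geq 16t+4$, then $p(d,2) > d+t$. In other words, $p(d,2) \geq d + \lfloor (d+12)/16 \rfloor$ for all $d \geq 4$.
\end{theorem}

\begin{proof}
Put $p=d+t$, $\ell_1 = 3t+1$, and $\ell_i = 4t+1$ for $2 \leq i \leq 2p$. We first build a graph $H$. For $1 \leq i < 2p$ take disjoint blown-up paths $C_i, A_i, B_i, C_i'$ of width $\ell_i$, and take two further sets $C_{2p}, C_{2p}'$ of size $\ell_{2p}$. Write $E_i = C_i \cup C_i'$. For $1 \leq i < 2p$ add a new set $Z_i$ and join it to $E_i \cup E_{i+1}$, where $|Z_i| = 2t+1$ for odd $i$ and $|Z_i|=2t$ for even $i$.

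A vertex of $E_1$ has received $2t+1 \leq \ell_1$ new neighbors, and for $i \geq 2$ a vertex of $E_i$ has received at most $4t+1 = \ell_i$. A vertex of $Z_i$ has degree at most $4(4t+1) \leq d$. Hence $H$ has maximum degree $d$.

Next we partition $V(H) \setminus E_1$. For $1 \leq i < 2p$ we form two classes
\[ P_i = A_i \cup C_{i+1} \cup U_i, \qquad Q_i = B_i \cup C_{i+1}' \cup U_i'. \]
Here $U_1 = U_1' = \emptyset$, and for $i \geq 2$ the sets $U_i, U_i'$ are disjoint $t$-element subsets of $Z_{i-1}$. Since $\ell_2 - \ell_1 = t$, all of these classes have size $p$. The remaining vertices of $Z_1 \cup \dots \cup Z_{2p-1}$ form one more class $F$. It contains a vertex of $Z_i$ for each odd $i$, so $|F| \geq p$.

Let $G$ be the disjoint union of $p$ copies of $H$, each partitioned in this way, with the union of the $p$ copies of $E_1$ as a final class. Then every class of $G$ has size at least $p$. Suppose $T$ is a transversal with no connected triple. It meets $E_1$ in some copy of $H$, and from now on we work in that copy.

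We claim that $T$ meets every $E_i$. Suppose it meets $E_1, \dots, E_i$ for some $i<2p$. Then every vertex of $Z_1 \cup \dots \cup Z_{i-1}$ has two neighbors in $T$, and so does not belong to $T$. In particular $T$ misses $U_i$ and $U_i'$. By Lemma \ref{pass} it also misses $A_i$ or $B_i$. In the first case its vertex in $P_i$ lies in $C_{i+1}$, and in the second case its vertex in $Q_i$ lies in $C_{i+1}'$. This proves the claim.

It follows that every vertex of every $Z_i$ has two neighbors in $T$. Hence $T$ misses the class $F$, a contradiction.
\end{proof}

For $d=3$ a vertex cannot be joined to two of the sets $E_i$, and we finish the construction differently.

\begin{proposition}\label{cubic}
We have $p(3,2)>3$.
\end{proposition}

\begin{proof}
With $d=3$, take blown-up paths $C_i,A_i,B_i,C_i'$ of width $1$ for $1 \leq i \leq 8$, and two further singletons $C_9, C_9'$. Again let $E_i = C_i \cup C_i'$. Add vertices $z_1, \dots, z_9$ and $y_1,y_2,y_3$, where $z_i$ is joined to $E_i$ and $y_j$ is joined to $\{z_{3j-2}, z_{3j-1}, z_{3j}\}$. The maximum degree is $3$. As classes we take $A_i \cup C_{i+1}$ and $B_i \cup C_{i+1}'$ for $1 \leq i \leq 8$, the three sets $N(y_j)$, and $\{y_1,y_2,y_3\}$. Finally we take two copies of this graph and let the two copies of $E_1$ form one class. Every class has size at least $3$.

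A transversal $T$ with no connected triple meets $E_1$ in some copy, and by Lemma \ref{pass} it then meets $E_2, \dots, E_9$ in that copy. It also contains some $y_j$ and some $z_i \in N(y_j)$ from that copy. These two vertices form a connected triple with a vertex of $T \cap E_i$, a contradiction.
\end{proof}

\section{Deleting an edge}

In this section we compare $\K(G)$ with $\K(G-e)$. For independence complexes the corresponding comparison is due to Meshulam \cite{M2}, and there a single minimal nonface disappears. In our case many of them disappear, and we will remove them one at a time.

Fix an edge $e=uv$ of $G$ and put
\[ M = N(u) \cup N(v), \qquad X = N(v) \setminus N(u), \qquad Y = N(u) \setminus N(v). \]
Thus $u \in X$ and $v \in Y$. We call the vertices of $(X \cup Y) \setminus \{u,v\}$ the \emph{extensions} of $e$. The triples that are connected in $G$ but not in $G-e$ are exactly the sets $\{u,v,w\}$ where $w$ is an extension.

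Fix a linear order $\prec$ on the extensions. For an extension $w$, let $\K_w$ be the complex of all vertex sets that contain no connected triple of $G$, except possibly triples $\{u,v,x\}$ with $x \preceq w$. Let $L_w$ be the link of $\{u,v,w\}$ in $\K_w$, and let $D_w = M \cup N(w)$. If $w \in X$ we let $R_w$ be the set of extensions $x \prec w$ that lie in $Y \setminus N(w)$. If $w \in Y$ we define $R_w$ in the same way with $X$ in place of $Y$. Note that $R_w \subseteq D_w$.

\begin{lemma}\label{edge}
We have
\[ \eta(G) \geq \min\Big\{\eta(G-e),\ \min_w \eta(L_w) + 2\Big\}, \]
where $w$ ranges over the extensions of $e$. The faces of $L_w$ are the faces $F$ of $\K(G-D_w)$, together with the sets $F \cup \{x\}$ where $F$ is such a face and $x \in R_w$ has no neighbor in $F$.
\end{lemma}

\begin{proof}
The complex $\K_w \setminus \{u,v,w\}$ is $\K(G)$ if $w$ is the first extension, and otherwise it is $\K_{w'}$ for the predecessor $w'$ of $w$. For the last extension we have $\K_w = \K(G-e)$, and if there are no extensions then $\K(G)=\K(G-e)$. The inequality now follows by repeated use of Lemma \ref{les}(b).

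To describe $L_w$ we may assume that $w \in X$. Let $z$ be a vertex of a face of $L_w$. Then $z$ is adjacent to neither $v$ nor $w$, since otherwise $\{v,w,z\}$ would be a connected triple not containing $u$. If $z$ is adjacent to $u$, then $z \in Y \setminus N(w)$ and $\{u,v,z\}$ must be one of the excepted triples, so $z \in R_w$. If not, then $z \notin D_w$. A face containing $x \in R_w$ contains no other vertex of $R_w$ and no neighbor of $x$, since such a vertex would form with $u$ and $x$ a connected triple not containing $v$. So every face has the stated form.

Conversely, for a set of the stated form, its union with $\{u,v,w\}$ induces the disjoint union of $G[F]$ and one of the paths $uvw$ or $xuvw$. The only connected triples that can occur are $\{u,v,w\}$ and $\{u,v,x\}$, and both are excepted.
\end{proof}

We next give two estimates for $\eta(L_w)$. The first discards the vertices of $R_w$, and the second turns one of them into the apex of a cone.

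\begin{lemma}\label{link}
Suppose $G$ has maximum degree at most $d$, and let $w$ be an extension of $e$.
\begin{itemize}
\item[(a)] Either $\eta(L_w) \geq \eta(G-D_w)$, or $\eta(L_w) \geq \eta\big(G-(D_w \cup N(x))\big)+1$ for some $x \in R_w$.
\item[(b)] Suppose $x_0 \in R_w$ has $t$ neighbors outside $D_w$. Then $\eta(L_w) \geq \eta(G-S)+j$ for some $j \in \{1,2\}$ and some $S \supseteq D_w$ with $|S| \leq |D_w| + t + jd$.
\end{itemize}
\end{lemma}

\begin{proof}
We delete vertices one at a time, applying Lemma \ref{les}(a) at each step.

For (a) we delete the vertices of $R_w$ from $L_w$. By Lemma \ref{edge} the link of $x \in R_w$ at the time of its deletion is $\K\big(G-(D_w \cup N(x))\big)$, and the complex that remains at the end is $\K(G-D_w)$.

For (b) we first delete the vertices of $R_w \setminus \{x_0\}$. As in (a), each of these contributes a term of the required form with $j=1$. We then delete the neighbors $y_1, \dots, y_t$ of $x_0$ outside $D_w$. What remains is a cone with apex $x_0$, so we only have to consider the link $\Lambda$ of $y_i$ at the time of its deletion.

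No face of $L_w$ contains both $x_0$ and $y_i$. Hence $\Lambda$ is the link of $y_i$ in the component complex of $G-(D_w \cup \{y_1, \dots, y_{i-1}\})$. Put $S_i = D_w \cup \{y_1, \dots, y_i\} \cup N(y_i)$, and delete from $\Lambda$ those of its vertices that are adjacent to $y_i$. The link of such a vertex $y'$ at the time of its deletion is $\K\big(G-(S_i \cup N(y'))\big)$, and the complex that remains at the end is $\K(G-S_i)$. So $\eta(\Lambda)+1$ is at least $\eta(G-S_i)+1$, or at least $\eta\big(G-(S_i \cup N(y'))\big)+2$ for some $y'$. Both terms have the required form.
\end{proof}

\begin{corollary}\label{basic}
Let $e=uv$ be an edge of a graph $G$ of maximum degree at most $d$. Then either $\eta(G) \geq \eta(G-e)$, or $\eta(G) \geq \eta(G-S)+j+1$ for some $j \in \{1,2\}$ and some nonempty set $S$ with $|S| \leq \deg u + \deg v + j(d-1)$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{edge} with Lemma \ref{link}(a), and note that every extension has at most $d-1$ neighbors outside $M$.
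\end{proof}

By induction Corollary \ref{basic} gives $\eta(G) \geq 2|V(G)|/(3d-1)$. With Corollary \ref{transfer} this recovers the bound $p(d,2) \leq \lfloor 3d/2 \rfloor$ of \cite{HST} and \cite{ST}.

\subsection{Degrees three and four}

For $d=3$ the bound just mentioned matches Proposition \ref{cubic}. For $d=4$ it gives only $p(4,2) \leq 6$, and we need to save a little more. Put $\iota(G)=1$ if $G$ has a vertex of degree at most $3$, and $\iota(G)=0$ otherwise.

\begin{lemma}\label{eleven}
Suppose $G$ has $n$ vertices and maximum degree at most $4$, and that $n+\iota(G)=11$. Then $\eta(G) \geq 3$.
\end{lemma}

\begin{proof}
Every pair of vertices is a face of $\K(G)$, so it is enough to show that $H^1(\K(G);k)=0$. Suppose $\omega$ is a $1$-cocycle that is not a coboundary. View $\omega$ as a cochain on the full simplex with vertex set $V(G)$, and let $\mathcal{S}$ be the set of triples on which $\delta\omega$ is nonzero. Then $\mathcal{S}$ is nonempty and consists of connected triples. From $\delta\delta\omega=0$ we get:
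\begin{itemize}
\item[($*$)] if $P \in \mathcal{S}$ and $z \notin P$, then $z$ forms a member of $\mathcal{S}$ with two of the vertices of $P$.
\end{itemize}
In particular every vertex lies in a member of $\mathcal{S}$, and every vertex has a neighbor in each member of $\mathcal{S}$.

Let $u$ be a vertex of minimum degree, so that $\deg u \leq 4-\iota(G) = n-7$. If $u \in P \in \mathcal{S}$ then the degrees in $P$ add up to at most $n+1$, and hence at most one vertex of $G$ has more than one neighbor in $P$. It follows that $P$ is an induced path, that this vertex is its center, and that the degree sum is exactly $n+1$. So $\deg u = n-7 \geq 3$, the other two vertices of $P$ have degree $4$, and every vertex outside $P$ has exactly one neighbor in $P$.

We can assume that $u$ is the center of $P$. Indeed, if $u$ is an end, then applying ($*$) to a neighbor of $u$ outside $P$ gives a member of $\mathcal{S}$ with center $u$. So let $P$ be the path $xuy$, and consider the disjoint three-element sets $A = N(x) \setminus \{u\}$ and $B = N(y) \setminus \{u\}$. For each $a \in A$ we have $\{a,x,u\} \in \mathcal{S}$ by ($*$). Every $b \in B$ has a neighbor in this triple, which can only be $a$. Thus $A$ is joined to $B$, and every vertex of $A \cup B$ has all four of its neighbors in $A \cup B \cup \{x,y\}$.

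Now let $z$ be a third neighbor of $u$; it lies outside $A \cup B \cup \{x,y\}$. By ($*$) one of $\{z,u,x\}$ and $\{z,u,y\}$ belongs to $\mathcal{S}$. But the vertices of $B$ have no neighbor in the first triple, and the vertices of $A$ have no neighbor in the second. This is a contradiction.
\end{proof}

\begin{proposition}\label{four}
If $G$ has $n$ vertices and maximum degree at most $4$, then $5\eta(G) \geq n + \iota(G)$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$. Since $\eta$ is additive over components, and the claim is clear for $n \leq 1$, we may assume that $G$ is connected and has an edge. Write $\iota = \iota(G)$, and apply Corollary \ref{basic} to an edge $e$ at a vertex of minimum degree. If $\eta(G) \geq \eta(G-e)$ we are done, because $\iota(G-e)=1$. Otherwise $\eta(G) \geq \eta(G-S)+j+1$ with $j \in \{1,2\}$ and $0<|S| \leq 8-\iota+3j$.

If $S \neq V(G)$ then $\iota(G-S)=1$, since $G$ is connected. In this case
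\[ 5\eta(G) \geq n-|S|+1+5(j+1) \geq n+\iota+2j-2 \geq n+\iota. \]
If $S=V(G)$ then $n+\iota \leq 8+3j$ and $5\eta(G) \geq 5j+5$. This is enough unless $j=1$ and $n+\iota=11$, and that case is covered by Lemma \ref{eleven}.
\end{proof}

\begin{theorem}\label{exact}
We have $p(3,2)=4$ and $p(4,2)=5$.
\end{theorem}

\begin{proof}
The lower bounds are Proposition \ref{cubic} and the case $t=0$ of Theorem \ref{lower}. We saw above that $p(3,2) \leq \lfloor 9/2 \rfloor = 4$. Proposition \ref{four} and Corollary \ref{transfer} give $p(4,2) \leq 5$.
\end{proof}

\section{Connectivity and maximum degree}

In this section we improve the constant $3/2$ for general $d$. The costly step in Corollary \ref{basic} removes almost $3d$ vertices and gains only $2$. If many edges leave the removed set, we are compensated by lower degrees in the rest of the graph. If few edges leave it, we will find a vertex to which Lemma \ref{link}(b) applies.

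We borrow two devices from the work of Haxell and Wdowinski \cite{HW1} on independence complexes: we keep track of the number of edges, and we choose the edge $uv$ so that $|N(u) \cup N(v)|$ is as small as possible. For a graph $G$ of maximum degree at most $d$ we define
\[ \Psi(G) := \sum_{z \in V(G)} \Big(1 + \frac{d-\deg z}{4d}\Big) = \frac{5}{4}|V(G)| - \frac{|E(G)|}{2d}. \]

\begin{theorem}\label{conn}
Let $d \geq 1$ and $c=1.47$. If $G$ has maximum degree at most $d$, then over every field
\[ \eta(G) \geq \frac{\Psi(G)}{cd} \geq \frac{|V(G)|}{cd}. \]
\end{theorem}

\begin{proof}
The second inequality is clear. We prove the first by induction on $|V(G)|+|E(G)|$, with $d$ fixed. We may assume that $G$ is nonempty and has no isolated vertex.

Choose an edge $e=uv$ for which $M = N(u) \cup N(v)$ has minimum size, and write $|M|=(2-s)d$ with $s \geq 0$. By minimality every vertex has degree at least $|M|-d = (1-s)d$. For $S \subseteq V(G)$ let $\partial(S)$ denote the number of edges with exactly one end in $S$. Then
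\begin{equation}\label{loss}
\Psi(G)-\Psi(G-S) \leq \Big(1+\frac{s}{4}\Big)|S| - \frac{\partial(S)}{4d}.
\end{equation}

We keep the notation of Section 4, and order the extensions $w$ of $e$ so that $|N(w) \setminus M|$ is nondecreasing. Since $\Psi(G-e) \geq \Psi(G)$, Lemma \ref{edge} reduces us to showing that $\eta(L_w)+2 \geq \Psi(G)/(cd)$ for each extension $w$. By induction it is enough to find a nonempty set $S$ and an integer $j$ with
\begin{equation}\label{goal}
\eta(L_w) \geq \eta(G-S)+j \qquad \textrm{and} \qquad \Psi(G)-\Psi(G-S) \leq (j+2)cd.
\end{equation}
We note that the second condition holds whenever $j \in \{1,2\}$ and $|S| \leq |D_w| + \frac{2}{5}d + jd$. Indeed, in that case $|S| \leq (3.4+j-s)d$, and we can use (\ref{loss}) together with
\begin{align*}
(4.4-s)(1+s/4) &= 4.41-(s-0.2)^2/4 \leq 3c,\\
(5.4-s)(1+s/4) &= 5.5225-(s-0.7)^2/4 \leq 4c.
\end{align*}

By symmetry we can take $w \in X$. If some vertex of $R_w$ has at most $2d/5$ neighbors outside $D_w$, then Lemma \ref{link}(b) gives (\ref{goal}). The second alternative of Lemma \ref{link}(a) also gives (\ref{goal}). So we may assume that $\eta(L_w) \geq \eta(G-D_w)$, and that every vertex of $R_w$ has more than $2d/5$ neighbors outside $D_w$. We will verify (\ref{goal}) for $S=D_w$ and $j=0$.

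Let $W = N(w) \setminus M$, and define $q,b \geq 0$ by $|W|=(1-q)d$ and $\partial(D_w)=bd^2$. Let $ad^2$ be the number of edges between $X$ and $Y$. We estimate $a$ from both sides.

Each $z \in X$ is adjacent to $v$, so by the choice of $e$ it has at least $|M|-|N(v)| = |Y|$ neighbors outside $N(v)$. These lie in $Y$, in $W$, or outside $D_w$. In the same way each $z \in Y$ has at least $|X|$ neighbors that lie in $X$, in $W$, or outside $D_w$. At most $d^2$ edges meet $W$, and so summing over $z \in X \cup Y$ gives
\[ 2|X||Y| \leq (2a+1+b)d^2. \]
Both $X$ and $Y$ have at least $|M|-d=(1-s)d$ elements. Hence $|X||Y| \geq (1-2s)d^2$, an inequality which is trivial when $s>1/2$. We conclude that
\begin{equation}\label{below}
2a \geq 1-4s-b.
\end{equation}

For an upper bound on $a$ we sort the vertices $x \in Y$ into three types.
\begin{itemize}
\item[(i)] The vertex $x$ is adjacent to $w$. There are at most $d-|W|=qd$ such vertices, and they send at most $qd^2$ edges to $X$.
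\item[(ii)] We have $|N(x) \setminus M| \geq |W|$. Then $x$ has at most $qd$ neighbors in $X$. Since $|Y| \leq d$, these vertices send at most $qd^2$ edges to $X$.
\item[(iii)] Neither (i) nor (ii) holds. Then $x \neq v$, so $x$ is an extension, and $x \prec w$ by our choice of order. Thus $x \in R_w$, and the number $t_x$ of its neighbors outside $D_w$ exceeds $2d/5$. It has at most $d-t_x \leq \frac{3}{2}t_x$ neighbors in $X$. So these vertices send at most $\frac{3}{2}bd^2$ edges to $X$.
\end{itemize}
Therefore $2a \leq 4q+3b$. Comparing this with (\ref{below}) we find that $s+q+b \geq 1/4$. Finally $|D_w| = (3-s-q)d$, and (\ref{loss}) gives
\[ \frac{\Psi(G)-\Psi(G-D_w)}{d} \leq (3-s-q)\Big(1+\frac{s}{4}\Big) - \frac{b}{4} \leq 3 - \frac{s+q+b}{4} \leq \frac{47}{16} < 2c. \]
This establishes (\ref{goal}) and completes the induction.
\end{proof}

Combining this with Corollary \ref{transfer} we obtain our upper bound.

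\begin{corollary}\label{upper}
For every $d \geq 1$ we have $p(d,2) \leq \lceil 1.47d \rceil$.
\end{corollary}

\subsection{Projective dimension}

Suppose $G$ has vertex set $\{1,\dots,n\}$, and let $I \subseteq k[x_1, \dots, x_n]$ be generated by the monomials $x_ax_bx_c$ for which $\{a,b,c\}$ is a connected triple. This is the Stanley-Reisner ideal of $\K(G)$. Dochtermann and Engstr\"om \cite{DE} call it the $3$-component ideal. They use Hochster's formula to turn the connectivity estimate of \cite{ST} into the bound $n\big(1-\frac{2}{3d-1}\big)+1+\frac{2}{3d-1}$ on the projective dimension of the quotient. Their argument applied to Theorem \ref{conn} gives a smaller coefficient of $n$ for all $d \geq 17$.

\begin{corollary}
If $G$ has maximum degree at most $d$, where $d \geq 1$, then the projective dimension of $k[x_1,\dots,x_n]/I$ is at most $n\big(1-\frac{1}{1.47d}\big)$.
\end{corollary}

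\begin{proof}
Hochster's formula \cite{Ho} states that the graded Betti numbers of the quotient are $\beta_{i,j} = \sum_{|W|=j} \dim_k \tilde H_{j-i-1}(\K(G[W]);k)$. So if $\beta_{i,j} \neq 0$ then $j \leq n$, and $j-i \geq j/(1.47d)$ by Theorem \ref{conn}.
\end{proof}

\section{Further remarks}

We have shown that classes of size $d$ do not suffice for any $d \geq 3$, and that
\[ \frac{17}{16} \leq \liminf_{d \to \infty} \frac{p(d,2)}{d} \leq \limsup_{d \to \infty} \frac{p(d,2)}{d} \leq 1.47. \]
We have no reason to think that either constant is optimal. The smallest value we do not know is $p(5,2)$, which is $6$ or $7$.

Szab\'o and Tardos \cite{ST} already observed that the topological method has its limits, and indeed the constant in Theorem \ref{conn} cannot be lowered past $5/4$. For even $d$, let $G$ consist of sets $V_i$ of size $d/2$ for $i \in \mathbb{Z}/5$, with $V_i$ joined to $V_{i+1}$. For $a \in V_i$ and $b \in V_j$ let $\omega(a,b)$ be the integer in $[-2,2]$ congruent to $2(j-i)$ modulo $5$. Then $\delta\omega$ is nonzero exactly on the triples that meet three consecutive sets, and these triples are connected. So $\eta(G) \leq 2$ over $\mathbb{Q}$, while $G$ has $5d/2$ vertices. Proposition \ref{four} shows that this example is extremal for $d=4$, and it would be interesting to know whether $\eta(G) \geq 4|V(G)|/(5d)$ holds for every $d$. Finally, Lemma \ref{pass} depends on the components having at most two vertices, and our constructions say nothing about $p(d,r)$ for $r \geq 3$.

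\end{document}
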